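\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}

\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\U{\mathbb{U}}
\def\M{\mathcal{M}}
\def\Sy{\mathcal{S}}
\def\I{\mathcal{I}}
\def\eps{\varepsilon}
\def\spa{\mathfrak{sp}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{On the ergodicity of dissipative particle dynamics\\ with energy conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dissipative particle dynamics with energy conservation (DPDE) and smoothed
dissipative particle dynamics (SDPD) are stochastic models of fluids in which
nearby particles exchange momentum and heat. Their ergodicity is routinely
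assumed in simulations. Here both models are shown to be mixing, and hence
ergodic, for the microcanonical measure on each connected component of the energy
shell. The result holds in every dimension $d\geq2$, for every number of
particles, density and energy. If the friction has a shear component, the pair
potential may be any sufficiently regular potential within the range of the
friction. If the friction is purely central, the potential is assumed to be
repulsive. A counterexample shows that this assumption cannot be omitted. The proof
transports local symmetries of limit functions along explicit paths in the energy
shell, and it applies even when H\"ormander's condition fails everywhere.
\end{abstract}

\textbf{Keywords:} dissipative particle dynamics, energy conservation,
microcanonical measure, ergodicity, mixing, degenerate diffusion.

\section{Introduction}\label{sec:Intro}

Dissipative particle dynamics (DPD) describes a fluid by mesoscopic particles that
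interact through short-range conservative, frictional and random
forces~\cite{HK,EW}. The original model is isothermal. To describe heat flow and
shock waves, Bonet Avalos and Mackie~\cite{BM} and Espa\~nol~\cite{Esp} gave each
particle an internal energy, which absorbs the work of friction and supplies the
work of noise. This model is known as DPDE. In smoothed dissipative particle
dynamics (SDPD)~\cite{ER,FMRS}, a particle discretization of fluctuating
hydrodynamics, the conservative forces come from an equation of state.

We treat both models together. Consider $N\geq2$ particles of unit mass with
positions $q_i\in\T^d=\R^d/\Z^d$, momenta $p_i\in\R^d$ and internal energies
$\eps_i>0$, where $d\geq2$. They evolve according to
\begin{align}
\d q_i&=p_i\d t,\label{eq:q}\\
\d p_i&=\sum_{j\neq i}\big(f_{ij}\,e_{ij}\d t+\d J_{ij}\big),\label{eq:p}\\
\d\eps_i&=\pi_i\d\varrho_i+\sum_{j\neq i}
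\Big(\d Q_{ij}-\tfrac12(p_i-p_j)\circ\d J_{ij}\Big).\label{eq:e}
\end{align}
Here $e_{ij}$ is the unit vector from $q_j$ to $q_i$, $f_{ij}$ is the conservative
force, $\pi_i\d\varrho_i$ is the work of compression, and $\circ$ is the
Stratonovich scalar product. The random exchanges of momentum $\d J_{ij}$ and heat
$\d Q_{ij}$ act only at distances less than a cut-off $R<1/2$. Total momentum and
total energy are conserved, and there is an explicit microcanonical measure.
Equilibrium properties are computed by replacing averages over this measure with
time averages, which presupposes ergodicity.

Homman, Maillet, Roussel and Stoltz~\cite{HMRS} pointed out that no mathematical
result justifies this assumption; see also~\cite{Stoltz} for the model and its
invariant measures. The closest theorem we know is due to Shardlow and
Yan~\cite{SY}, who proved geometric ergodicity of isothermal DPD in one dimension
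at high density; compare the discussion in~\cite{LS}. For infinite Hamiltonian
systems with conservative noise, translation invariant stationary states were
studied by Olla, Varadhan and Yau~\cite{OVY} and, for local noise, by Liverani and
Olla~\cite{LO}. The use of clusters of interacting particles, and of commutators
between the noise and the flow, goes back at least to the latter paper. Without
noise, ergodicity can fail for repelling particles at arbitrarily high
energies~\cite{RKT}.

In this paper we prove that \eqref{eq:q}--\eqref{eq:e} is mixing on every
connected component of the energy shell, provided that the friction has a shear
component or the potential is repulsive. This includes standard DPDE, with its
soft repulsion and central friction. There is no restriction on the number of
particles, the density, the energy or the strength of the noise. We also show
that central friction combined with an attractive potential can fail to be
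ergodic.

Section~\ref{sec:Model} specifies the model and constructs its solutions. The
main result is stated and proved in Section~\ref{sec:Mixing}. The counterexample
is given in Section~\ref{sec:Counter}, and Section~\ref{sec:Disc} collects the
remaining questions.

\section{The model and its microcanonical measure}\label{sec:Model}

Let $r_{ij}$ be the distance between $q_i$ and $q_j$ on $\T^d$. Given a pair
potential $\phi$, a kernel $W$ and a function $s$, we set
\[
V_i=\frac12\sum_{j\neq i}\phi(r_{ij}),\quad V=\sum_iV_i,\quad
H=\frac12\sum_i|p_i|^2+V,\quad
\varrho_i=\sum_{j=1}^NW(r_{ij}),\quad S=\sum_is(\varrho_i,\eps_i).
\]
The following assumptions are in force throughout.
\begin{enumerate}
\item[(A1)] The potential $\phi\in C^{1,1}_{\rm loc}(0,\infty)$ vanishes on
$[R,\infty)$, and either $\phi'$ is bounded or $\phi(r)\to+\infty$ as $r\to0$. The
kernel $W\in C^{1,1}[0,\infty)$ is nonnegative, vanishes on $[R,\infty)$, and
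$W(0)>0$.
\item[(A2)] $s(\varrho,\eps)=c\log\eps+s_0(\varrho,\eps)$, where $c>1$ and $s_0$
is smooth on $(0,\infty)\times[0,\infty)$.
\item[(A3)] The intensities of the central, shear and thermal noises are
\[
a^\bullet_{ij}=w_\bullet(r_{ij})^2\,
\theta_\bullet(\varrho_i,\eps_i,\varrho_j,\eps_j),
\qquad\bullet\in\{\parallel,\perp,{\rm th}\}.
\]
Each $w_\bullet$ is Lipschitz, positive on $(0,R)$ and zero on $[R,\infty)$, except
that $w_\perp\equiv0$ is allowed. Each $\theta_\bullet$ is smooth and positive on
$(0,\infty)^4$ and symmetric in the two particles. It is bounded, together with its
first derivatives in $\eps_i,\eps_j$, when the energies are bounded and the
densities lie in a compact subset of $(0,\infty)$.
\end{enumerate}
We speak of \emph{central friction} if $w_\perp\equiv0$ and of \emph{shear
friction} otherwise. The conservative terms in \eqref{eq:p}--\eqref{eq:e} are given
by $\pi_i=\pi(\varrho_i,\eps_i)$ and
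\begin{equation}\label{eq:pi}
\pi(\varrho,\eps)=-e^{-s(\varrho,\eps)}\,\partial_\varrho\!\int_0^\eps
e^{s(\varrho,x)}\d x,\qquad
f_{ij}=-\phi'(r_{ij})-(\pi_i+\pi_j)W'(r_{ij}).
\end{equation}
By (A2), $\pi$ is smooth up to $\eps=0$. With
$\Gamma_{ij}=a^\parallel_{ij}\,e_{ij}\otimes e_{ij}
+a^\perp_{ij}({\rm Id}-e_{ij}\otimes e_{ij})$, the exchanges are
\begin{align*}
\d J_{ij}&=-\tfrac12e^{-S}(\partial_{\eps_i}+\partial_{\eps_j})
\big(e^S\Gamma_{ij}\big)\,(p_i-p_j)\d t+\sqrt{2\Gamma_{ij}}\d B_{ij},\\
\d Q_{ij}&=e^{-S}(\partial_{\eps_i}-\partial_{\eps_j})
\big(e^Sa^{\rm th}_{ij}\big)\d t+\sqrt{2a^{\rm th}_{ij}}\d\widetilde B_{ij},
\end{align*}
in the It\^o sense. The Brownian motions $B_{ij}=-B_{ji}\in\R^d$ and
$\widetilde B_{ij}=-\widetilde B_{ji}\in\R$ are independent for $i<j$.

DPDE is the case in which $s$ does not depend on $\varrho$, so that $\pi=0$. Its
standard version has $s=c\log\eps$, with $c$ the heat capacity of a particle, a
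potential proportional to $(R-r)_+^2$, and central friction with
$w_\parallel=w_{\rm th}=(1-r/R)_+$. SDPD with heat conduction, written in internal
energies as in~\cite{FMRS}, has $\phi=0$. There $s$ is the entropy of a particle
minus the logarithm of its temperature, and $\pi$ is the pressure divided by
$\varrho^2$. For an ideal gas, $s=c\log\eps-c'\log\varrho$.

\begin{convention}
We fix $\sum_ip_i=0$ and $H+\sum_i\eps_i=E$. The centre of mass is then at rest,
and we regard $q$ as a point of the torus $\mathcal Q$ of configurations modulo
common translations. In place of $\eps_i$ we use the particle energy
$h_i=\eps_i+\frac12|p_i|^2+V_i$ as a coordinate.
\end{convention}

Let $\mathcal A=\mathcal Q\times\{\sum_ip_i=0\}\times\{\sum_ih_i=E\}$, and let
$\Omega$ be a connected component of
$\{q\in\mathcal Q:\ r_{ij}>0\text{ for }i\neq j,\ V(q)<E\}$. The corresponding
component of the energy shell and its microcanonical probability measure are
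\[
\M=\{(q,p,h)\in\mathcal A:\ q\in\Omega,\ \eps_i>0\text{ for all }i\},\qquad
\d\nu={\rm const}\cdot e^S\d q\d p\d h .
\]
The set $\M$ is open and bounded, and the $\phi'(r_{ij})$ are bounded on it.

To write down the generator, we introduce for $u\in\R^d$ the vector fields
\[
X_0=\sum_ip_i\cdot\partial_{q_i},\quad
D^u_{ij}=u\cdot(\partial_{p_i}-\partial_{p_j}),\quad
C_{ij}=\partial_{h_i}-\partial_{h_j},\quad
Z^u_{ij}=D^u_{ij}+\tfrac12u\cdot(p_i+p_j)\,C_{ij}.
\]
In the variables $(q,p,\eps)$ the last one reads
$D^u_{ij}-\frac12u\cdot(p_i-p_j)(\partial_{\eps_i}+\partial_{\eps_j})$. It\^o's
formula gives the generator $L=X+\Sy$, where
\begin{equation}\label{eq:gen}
X=X_0+\sum_{i<j}\big(f_{ij}D^{e_{ij}}_{ij}+m_{ij}C_{ij}\big),\qquad
\Sy f=\sum_\alpha e^{-S}Z_\alpha\big(a_\alpha e^SZ_\alpha f\big).
\end{equation}
Here $m_{ij}=-(\pi_iW'+\frac12\phi')\,e_{ij}\cdot p_j
-(\pi_jW'+\frac12\phi')\,e_{ij}\cdot p_i$, with $W'$ and $\phi'$ evaluated at
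$r_{ij}$. For each $i<j$, the pairs $(Z_\alpha,a_\alpha)$ are
$(C_{ij},a^{\rm th}_{ij})$, $(Z^{e_{ij}}_{ij},a^\parallel_{ij})$ and
$(Z^u_{ij},a^\perp_{ij})$, with $u$ in an orthonormal basis of $e_{ij}^\perp$.

The $Z_\alpha$ are divergence free. By \eqref{eq:pi} we have
$\partial_\varrho e^s+\partial_\eps(\pi e^s)=0$, which gives
${\rm div}(e^SX)=0$. Hence the formal adjoint of $L$ for the scalar product
$\ip{\cdot}{\cdot}$ of $L^2(\nu)$ is $L^\dagger=-X+\Sy$.

\begin{theorem}\label{thm:ex}
For $\nu$-almost every initial state, \eqref{eq:q}--\eqref{eq:e} has a unique
solution, which almost surely stays in $\M$ for all $t\geq0$. The measure $\nu$ is
invariant, and the transition semigroup $P_t$ satisfies
\begin{equation}\label{eq:dual}
\ip f{P_tu}-\ip fu=\int_0^t\ip{L^\dagger f}{P_\sigma u}\d\sigma
\qquad\text{for }f\in C_c^\infty(\M),\ u\in L^\infty(\nu).
\end{equation}
\end{theorem}

\begin{proof}
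The coefficients are locally Lipschitz in $\M$, so a unique solution exists up to
the exit time. We use the superposition principle~\cite[Theorem~2.5]{Trev}.
Suppose that a narrowly continuous family of probability measures
$(\mu_t)_{t\leq T}$ on $\R^n$ solves the Fokker--Planck equation of a diffusion
operator with Borel coefficients in $L^1(\mu_t\d t)$. Then the $\mu_t$ are the
marginals of a continuous solution of the martingale problem. We apply this on
$\mathcal A$, embedded in some $\R^n$, with the coefficients extended by zero
outside $\M$.

Put $G=\sum_i\eps_i^{-2}+\sum_{i<j}r_{ij}^{-1}$. Since $c>1$ and $d\geq2$, we have
$G\in L^1(\nu)$. The coefficients of $X$ are bounded. The operator $\Sy$
differentiates only in $(p,h)$; its second order coefficients are bounded and its
first order ones are $O(\sum_i\eps_i^{-1})$. Take a smooth $\chi$ with values in
$[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let
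$\eta_\delta=\prod_i\chi(\eps_i/\delta)\prod_{i<j}\chi(r_{ij}/\delta)$ on $\M$.
These functions have compact support in $\M$ and equal $1$ on any given compact
subset for small $\delta$. Uniformly for small $\delta$,
\begin{equation}\label{eq:cut}
|L\eta_\delta|+\sum_\alpha a_\alpha|Z_\alpha\eta_\delta|^2\leq CG .
\end{equation}
Letting $\delta\to0$ in $\int L(\eta_\delta\psi)\d\nu=0$, we obtain
$\int L\psi\d\nu=0$ for all $\psi\in C_c^\infty(\mathcal A)$. The martingale problem
therefore has a solution on $[0,T]$ with all marginals equal to $\nu$.

The Lyapunov function $\Lambda=-\sum_i\log\eps_i-\sum_{i<j}\log r_{ij}$ is
$\nu$-integrable and has compact sublevel sets in $\M$. Before the exit time, its
drift and the rate of its quadratic variation along this solution are bounded in
absolute value by $CG$. The time integral of $G$ over $[0,T]$ has finite
expectation, so Doob's inequality shows that $\Lambda$ almost surely stays bounded.
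Thus there is no exit, and local uniqueness gives global existence and invariance.
In particular,
\begin{equation}\label{eq:dynkin}
P_t\psi-\psi=\int_0^tP_\sigma L\psi\d\sigma\quad\text{in }L^1(\nu),
\qquad\psi\in C_c^\infty(\mathcal A).
\end{equation}

To prove \eqref{eq:dual}, define
$\mu_t(u)=\ip{1+\kappa f}u+\kappa\int_0^t\ip{L^\dagger f}{P_\sigma u}\d\sigma$.
These measures have constant mass, and for small $\kappa>0$ they lie between
$\nu/2$ and $2\nu$ on $[0,T]$. By \eqref{eq:dynkin},
\[
\mu_t(L\psi)=\kappa\ip{L^\dagger f}{P_t\psi}=\frac{\d}{\d t}\mu_t(\psi).
\]
After normalization, superposition and uniqueness give $\mu_t=\mu_0P_t$, which is
\eqref{eq:dual}.
\end{proof}

\begin{defin}
The system is mixing on $\M$ if
\[
\lim_{t\to\infty}\int f\,P_tu\d\nu=\int f\d\nu\int u\d\nu
\qquad\text{for all }f\in L^1(\nu),\ u\in L^\infty(\nu).
\]
\end{defin}

Mixing implies ergodicity. By Birkhoff's theorem, the time average of any
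$u\in L^1(\nu)$ then converges almost surely to $\int u\d\nu$, for almost every
initial state.

\subsection{Simplified case with two particles}

The mechanism is already visible for $N=2$ with central friction. The relative
position $x=q_1-q_2$, lifted to $\R^d$, moves freely outside the balls
$|x-k|<R$, $k\in\Z^d$. Inside the ball with centre $k$ all forces are radial, so
the angular momentum $(x-k)\wedge(p_1-p_2)$ is conserved. There is thus a local
conservation law near every state, and ergodicity cannot follow from
hypoellipticity at any single point. However, different balls have different
conservation laws. We may therefore expect ergodicity when $x$ can travel between
the balls, and its failure when attraction confines $x$ to one of them.

Note also that two particles at rest at a distance greater than $R$ never move. An
exceptional set of initial states is therefore unavoidable in general.

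\section{Sufficient condition for mixing}\label{sec:Mixing}

There are three difficulties. First, the noise is absent between different
clusters of particles, and each cluster conserves its own momentum and energy.
Second, the noise cannot be used to push particles over potential barriers or to
give them large velocities, because the energy is fixed. Third, central friction
locally conserves angular momentum even when all particles form one cluster. We
overcome the first two by translating clusters rigidly, which costs no energy. For
the third we use a virial identity, and only here is repulsion needed.

\begin{theorem}\label{thm:mix}
Let $d\geq2$ and $N\geq2$, and assume {\rm(A1)--(A3)}. Suppose that at least one of
the following holds:
\begin{enumerate}
\item[\rm(i)] the friction has a shear component, $w_\perp>0$ on $(0,R)$;
\item[\rm(ii)] the potential is repulsive, $\phi'\leq0$.
\end{enumerate}
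Then, for every energy $E$ and every component $\Omega$, the system
\eqref{eq:q}--\eqref{eq:e} is mixing on $\M$.
\end{theorem}

\begin{remark}
Solutions are continuous, so the restriction to one component is necessary. If
$E>\sup V$, there is only one component. In particular, SDPD is mixing on the whole
energy shell for every $E>0$, with either type of friction.
\end{remark}

\subsection{Limit functions}

We lift all functions periodically in $q$. Let $U=\{v\in\R^N:\sum_iv_i=0\}$, and
let $\U=U\times U$ carry its standard symplectic form $\omega$. A lifted
configuration is a point $q\in U\otimes\R^d$, and $z=(q,p)\in\U\otimes\R^d$. For
$k\in\R^d$, we write $zk=\big((k\cdot q_i)_i,(k\cdot p_i)_i\big)\in\U$.

Particles $i\neq j$ are \emph{in contact with label} $k\in\Z^d$ if
$|q_i-q_j-k|<R$. To this contact we attach the affine vector field
\[
Y_{ijk}=(q_i-q_j-k)\cdot(\partial_{p_i}-\partial_{p_j}).
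\]
A smooth vector field $Y$ \emph{annihilates} a function $g$ near a point if $Yg=0$
in the sense of distributions on a neighbourhood of that point. Such fields form a
Lie algebra.

The first lemma uses a standard argument on weak limits of contraction semigroups;
see~\cite{Foguel}.

\begin{lemma}\label{lem:limit}
Let $u\in L^\infty(\nu)$ and $t_n\to\infty$. Along a subsequence, $P_{t_n-t}u$
converges weakly$^*$ for every $t\in\R$ to a function $g_t$, which is weakly$^*$
continuous in $t$. The bounded function $g(t,\cdot)=g_t$ on $\R\times\M$ is
annihilated
\begin{enumerate}
\item[\rm(a)] by $Y_{ijk}$ and $C_{ij}$ wherever $i,j$ are in contact with label
$k$ and, in the case of shear friction, also by all $D^v_{ij}$, $v\in\R^d$, there;
\item[\rm(b)] by $\partial_t+X_0$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the subsequence so that the limit exists for all integers $t$. Applying
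$P_\sigma$ shows that it exists for all $t$, with $P_\sigma g_{t+\sigma}=g_t$ for
$\sigma\geq0$. Since $P_\sigma$ is a contraction of $L^2(\nu)$,
\[
\|P_\sigma^*P_\sigma v-v\|^2\leq\|v\|^2-\|P_\sigma v\|^2 .
\]
For $v=P_{t_n-t-\sigma}u$ the right-hand side tends to zero, because $\|P_tu\|$ is
nonincreasing. Hence $P_\sigma^*g_t=g_{t+\sigma}$. We insert these two relations
into \eqref{eq:dual} and \eqref{eq:dynkin}, respectively. For
$f\in C_c^\infty(\M)$, this gives
\[
\ip f{g_{t+\sigma}}-\ip f{g_t}
=-\int_t^{t+\sigma}\ip{L^\dagger f}{g_\tau}\d\tau
=\int_t^{t+\sigma}\ip{Lf}{g_\tau}\d\tau .
\]
Weak$^*$ continuity follows, and so do the two equations
\begin{equation}\label{eq:split}
\ip{\Sy f}{g_t}=0,\qquad\frac{\d}{\d t}\ip f{g_t}=\ip{Xf}{g_t}.
\end{equation}

Fix $q$. The fields $Z_\alpha$ with $a_\alpha>0$ span a subspace $\mathcal D_q$
that does not depend on $(p,h)$. Indeed, it is spanned by $C_{ij}$ and
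$D^{e_{ij}}_{ij}$, together with all $D^v_{ij}$ in the shear case, where $i,j$ are
in contact. Cut the convex fibre $\{(p,h):h_i>\frac12|p_i|^2+V_i\text{ for all }i\}$
into slices parallel to $\mathcal D_q$. On each slice, $\Sy$ is elliptic, has smooth
coefficients, and is symmetric for the weight $e^S$.

By \eqref{eq:split}, Fubini's theorem and elliptic regularity, $g_t$ is a smooth
solution of $\Sy g_t=0$ on almost every slice, for almost every $q$. Testing with
$\eta_\delta^2g_t$ yields
\[
\int_{\rm slice}\eta_\delta^2\sum_\alpha a_\alpha|Z_\alpha g_t|^2e^S
\leq4\|u\|_\infty^2\int_{\rm slice}\sum_\alpha a_\alpha|Z_\alpha\eta_\delta|^2e^S .
\]
By \eqref{eq:cut} and dominated convergence, the right-hand side tends to zero on
almost every slice. Thus $g_t$ is constant on almost every slice, which proves (a).

For $\psi\in C_c^\infty(\R\times\M)$, the second equation in \eqref{eq:split} may be
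tested with the $C^1$ function $e^{-S}\psi$. Since ${\rm div}(e^SX)=0$, we get
\[
\int g\,\Big(\partial_t\psi+X_0\psi+\sum_{i<j}
\big[D^{e_{ij}}_{ij}(f_{ij}\psi)+C_{ij}(m_{ij}\psi)\big]\Big)\d t\d q\d p\d h=0 .
\]
The coefficients $f_{ij}$ and $m_{ij}$ vanish unless $i,j$ are in contact. The terms
in the sum are therefore derivatives along the slices, and they integrate to zero
against $g$. This proves (b).
\end{proof}

It remains to show that (a) and (b) force $g$ to be constant. The forces no longer
appear in these conditions, and the potential enters only through the domain $\M$.

\subsection{Cluster decomposition}

A set of particles is \emph{connected} if the contacts among its members form a
connected graph. A configuration is connected if $\{1,\dots,N\}$ is. In that case
we can choose a lift in which all edges of a spanning tree have label $0$, and we
call it a \emph{tree lift}. We write $\spa$ for the symplectic Lie algebra of $\U$,
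and identify $A\in\spa$ with the linear vector field $z\mapsto Az$, acting on the
first factor of $\U\otimes\R^d$. Finally, $\bar p_K=|K|^{-1}\sum_{i\in K}p_i$.

\begin{lemma}\label{lem:local}
Let $\zeta=(t,q,p,h)\in\R\times\M$.
\begin{enumerate}
\item[\rm(a)] If $\mathcal P$ is a partition of the particles into connected sets,
then
\[
\Phi_{\mathcal P}=\partial_t+\sum_{K\in\mathcal P}\sum_{i\in K}
\bar p_K\cdot\partial_{q_i}
\]
annihilates $g$ near $\zeta$.
\item[\rm(b)] If $q$ is connected, then $g$ does not depend on $(t,h)$ near
$\zeta$. In a tree lift, every $A\in\spa$ annihilates $g$ near $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For symmetric $B$ and arbitrary $C$ acting on $U$, consider the block matrices
\[
\mathsf L_B=\begin{pmatrix}0&0\\B&0\end{pmatrix},\qquad
\mathsf R_B=\begin{pmatrix}0&B\\0&0\end{pmatrix},\qquad
\mathsf D_C=\begin{pmatrix}C&0\\0&-C^T\end{pmatrix}.
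\]
They span $\spa$, and $X_0=\mathsf R_{\rm Id}$. The bracket of two linear fields is
their matrix commutator up to sign, and
\begin{equation}\label{eq:comm}
[\mathsf R_{\rm Id},\mathsf L_B]=\mathsf D_B,\quad
[\mathsf R_{\rm Id},\mathsf D_B]=-2\mathsf R_B,\quad
[\mathsf D_B,\mathsf L_{B'}]=-\mathsf L_{BB'+B'B},\quad
[\mathsf R_B,\mathsf L_{B'}]=\mathsf D_{BB'} .
\end{equation}

Let $K$ be connected, and choose a lift in which a spanning tree of $K$ has zero
labels. Let $\mathcal J$ be the space of those $B$ for which $\mathsf L_B$
annihilates $g$ near $\zeta$. Since $\partial_t$ commutes with all these fields,
Lemma~\ref{lem:limit}(b) and \eqref{eq:comm} show that $\mathsf D_B$ and
$\mathsf R_B$ annihilate $g$ for $B\in\mathcal J$. They also show that
$BB'+B'B\in\mathcal J$ for $B,B'\in\mathcal J$.

For an edge $ij$ of the tree, let $b\in U$ have entries $1$ at $i$, $-1$ at $j$ and
$0$ elsewhere. Then $Y_{ij0}=\mathsf L_{bb^T}$, so $bb^T\in\mathcal J$. We claim that
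$\mathcal J$ contains all symmetric matrices on
$U_K=\{v\in U:v_i=0\text{ for }i\notin K\}$. This holds for a single edge. Suppose
it holds for a subtree $K'$, and attach a new leaf by an edge with vector $b$. For
$v\in U_{K'}$,
\[
vv^Tbb^T+bb^Tvv^T=(v\cdot b)(vb^T+bv^T)\in\mathcal J .
\]
Since $b$ is not orthogonal to $U_{K'}$, the vectors with $v\cdot b\neq0$ span
$U_{K'}$. Hence $\mathcal J$ contains all symmetric matrices on $U_{K'}+\R b$, and
the claim follows by induction.

Let $\Pi_K$ be the orthogonal projection onto $U_K$. Then
$\mathsf R_{\Pi_K}=\sum_{i\in K}(p_i-\bar p_K)\cdot\partial_{q_i}$ annihilates $g$
near $\zeta$, and this field does not depend on the lift. Subtracting these fields
from $\partial_t+X_0$ gives (a).

If $q$ is connected, the trivial partition gives $\Phi_{\mathcal P}=\partial_t$, and
the $C_{ij}$ along the tree span all directions in $h$. Moreover, $\mathcal J$
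contains every symmetric matrix on $U$. Products of two such matrices span all
matrices on $U$, so the last identity in \eqref{eq:comm} completes (b).
\end{proof}

We now move this information between different points. A continuous, piecewise
$C^1$ path $\gamma:[0,\tau]\to\R\times\M$, lifted in $q$, is called
\emph{admissible} if
\begin{equation}\label{eq:adm}
\gamma'(\sigma)=\sum_\beta c_\beta(\sigma)\,Y_\beta(\gamma(\sigma)).
\end{equation}
Here the sum is finite, the $c_\beta$ are bounded and piecewise continuous, and each
$Y_\beta$ is a divergence free affine field that annihilates $g$ near
$\gamma(\sigma)$ for all $\sigma$ in the closed support of $c_\beta$. Admissible
paths can be reversed and concatenated. We write $\Psi_\sigma$ for the flow of the
affine equation \eqref{eq:adm} from time $0$ to time $\sigma$. It is defined on the
whole ambient space.

\begin{lemma}\label{lem:transport}
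For an admissible path, $g\circ\Psi_\tau=g$ almost everywhere near $\gamma(0)$.
Consequently, a field annihilates $g$ near $\gamma(0)$ if and only if its
push-forward by $\Psi_\tau$ annihilates $g$ near $\gamma(\tau)$.
\end{lemma}

\begin{proof}
By compactness, the neighbourhoods in the definition can be taken of uniform size.
Let $\psi$ be a test function supported sufficiently close to $\gamma(0)$, and put
$\psi_\sigma=\psi\circ\Psi_\sigma^{-1}$. Then
\[
\frac{\d}{\d\sigma}\int g\,\psi_\sigma
=-\sum_\beta c_\beta(\sigma)\int g\,Y_\beta\psi_\sigma=0 .
\]
Since $\Psi_\tau$ preserves volume, the assertion follows.
\end{proof}

We call a momentum $p$ \emph{generic} if $k\cdot(\bar p_K-\bar p_{K'})\neq0$ for all
$k\in\Z^d\setminus\{0\}$ and all disjoint nonempty sets $K,K'$ of particles. Almost
every $p$ is generic.

\begin{lemma}\label{lem:merge}
Let $\I$ be a convex function of the lifted configuration. Every point with generic
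momentum is joined to a point with connected configuration by an admissible path
along which $\I$ does not decrease. The path consists of integral curves of fields
$\Phi_{\mathcal P}$, so $p$ and $h$ are constant on it.
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the connected components of the contact graph, and
suppose that there are at least two. The field $\Phi_{\mathcal P}$ translates each
of them rigidly, so $q$ moves along a straight line. By convexity, $\I$ is
nondecreasing in at least one direction along this line, and we follow that
direction.

By Kronecker's theorem, the relative position of two particles from different
components traces a dense half-line in $\T^d$. Thus the infimum $\sigma_0$ of the
times at which different components are in contact is finite. On $[0,\sigma_0]$
every $V_i$, and hence every $\eps_i$, is constant, and no two particles coincide.
The path therefore stays in the open set $\R\times\M$ slightly beyond $\sigma_0$,
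and we stop it at a time when a new contact is present.

The sets of $\mathcal P$ remain connected throughout, so the path is admissible by
Lemma~\ref{lem:local}(a). The number of components has decreased and $p$ is
unchanged. We finish after at most $N-1$ such steps.
\end{proof}

The flow of such a path has the form $(t,z,h)\mapsto(t+t_0,Tz,h)$. By
Lemmas~\ref{lem:local}(b) and~\ref{lem:transport}, $g$ is therefore independent of
$(t,h)$ near every point with generic momentum. For fixed $z$, the allowed values of
$(t,h)$ form a convex set, which is nonempty exactly when $H(z)<E$. Fubini's theorem
now shows that, almost everywhere,
\begin{equation}\label{eq:reduce}
g=g(z),\qquad z\in M:=\{(q,p):\ q\in\Omega,\ H(q,p)<E\}.
\end{equation}
From now on we work on the lift of $M$ and drop the components $t$ and $h$.
Lemmas~\ref{lem:limit}--\ref{lem:merge} remain applicable, and $X_0$ annihilates $g$
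everywhere. In admissible paths we use only fields with linear part in $\spa$. The
flows are then of the form $\Psi_\sigma z=T_\sigma z+\Psi_\sigma0$, with $T_\sigma$
a symplectic map of $\U$.

\subsection{Virial argument}

For $z\in M$, define the subspace
\[
F(z)=\{k\in\R^d:\ \text{all constant fields }\xi\otimes k,\ \xi\in\U,
\text{ annihilate }g\text{ near }z\}.
\]
Thus $F(z)=\R^d$ means that $g$ is almost everywhere constant near $z$. We say that
$z_*\in\U\otimes\R^d$ is a \emph{centre at} $z$ if all the fields
$y\mapsto A(y-z_*)$, $A\in\spa$, annihilate $g$ near $z$. By
Lemma~\ref{lem:local}(b), $0$ is a centre at every tree lift. By
Lemma~\ref{lem:transport}, $F$ is constant along admissible paths, and $\Psi_\sigma$
maps a centre at $\gamma(0)$ to a centre at $\gamma(\sigma)$.

\begin{lemma}\label{lem:centre}
Let $z_*$ be a centre at $z$.
\begin{enumerate}
\item[\rm(a)] If an affine field $Y$ with linear part in $\spa$ annihilates $g$ near
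$z$, then $Y(z_*)\in\U\otimes F(z)$.
\item[\rm(b)] If $(z-z_*)k\neq0$ for all $k\in\Z^d\setminus\{0\}$, then admissible
paths join $z$ to points with generic momentum arbitrarily close to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\U$, the map $A_\xi=\omega(\xi,\cdot)\,\xi$ belongs to $\spa$.

(a) Let $A$ be the linear part of $Y$. Subtracting $A(\cdot-z_*)$ shows that the
constant field $y_0=Y(z_*)$ annihilates $g$ near $z$. Fix $\xi\neq0$, and let
$k=\omega(\xi,y_0)\in\R^d$ be the contraction in the first factor. Taking brackets
with $A_\xi(\cdot-z_*)$ and then with $A_{\xi'}(\cdot-z_*)$, we see that
\[
A_{\xi'}A_\xi y_0=\omega(\xi',\xi)\,\xi'\otimes k
\]
annihilates $g$ near $z$. The vectors $\xi'$ with $\omega(\xi',\xi)\neq0$ span $\U$,
so $k\in F(z)$. This holds for every $\xi$, whence $y_0\in\U\otimes F(z)$.

(b) Genericity consists of countably many conditions $\ell(zk)\neq0$, with $\ell$ a
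nonzero linear functional on $\U$ and $k\in\Z^d\setminus\{0\}$. For each of them,
the functional $A\mapsto\ell\big(A(z-z_*)k\big)$ on $\spa$ is nonzero, as one sees
by taking $A=A_\xi$ with suitable $\xi$. Choose $A$ outside all their kernels. The
path $\gamma(\sigma)=z_*+e^{\sigma A}(z-z_*)$ is admissible for small $\sigma$. Each
function $\ell(\gamma(\sigma)k)$ is analytic and nonconstant, so the momentum is
generic for all but countably many $\sigma$.
\end{proof}

\begin{lemma}\label{lem:virial}
Let $\phi'\leq0$. If $z=(q,p)\in M$ has connected configuration and generic
momentum, then $F(z)=\R^d$.
\end{lemma}

\begin{proof}
Take a tree lift and write $F=F(z)$. Call a point \emph{reachable} if an admissible
path leads to it from $z$.

\emph{Step 1: all labels at reachable points belong to $F$.} Along an admissible
path from $z$, the point $z_*(\sigma)=\Psi_\sigma0$ is a centre at $\gamma(\sigma)$.
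It solves $z_*'=\sum_\beta c_\beta Y_\beta(z_*)$. By Lemma~\ref{lem:centre}(a), the
right-hand side lies in $\U\otimes F$, so $z_*(\sigma)\in\U\otimes F$.

Suppose that $i,j$ are in contact with label $k$ at $\gamma(\sigma)$. The same lemma
gives $Y_{ijk}(z_*(\sigma))\in\U\otimes F$. The linear part of $Y_{ijk}$ preserves
$\U\otimes F$, so
$Y_{ijk}(0)=-k\cdot(\partial_{p_i}-\partial_{p_j})$ also lies in this space. Hence
$k\in F$.

Assume now that $F\neq\R^d$. Then some $n\in\Z^d\setminus\{0\}$ is orthogonal to
$F\cap\Z^d$. Put
\[
\I=\sum_i(n\cdot q_i)^2 .
\]
At a reachable point, every contact has $n\cdot k=0$, and hence
$|n\cdot(q_i-q_j)|<R|n|$. Since $\sum_iq_i=0$, it follows that
\begin{equation}\label{eq:Ibound}
\I\leq N^3R^2|n|^2\quad\text{at every reachable point with connected
configuration.}
\end{equation}

\emph{Step 2: $\I$ is unbounded on reachable points.} Choose $\delta>0$ with
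$H(z)+\delta N^2<E$. Let $\vartheta$ be smooth and nondecreasing on $[0,\infty)$,
equal to zero near $0$, with $x-\delta\leq\vartheta(x)\leq x$. Let $\phi_0\geq0$ be
smooth and nonincreasing on $(0,\infty)$, with $\phi_0(r)\to\infty$ as $r\to0$, and
vanishing for $r\geq\frac12\min\{R,\min_{i<j}r_{ij}(q)\}$. Since $\phi\geq0$, we can
define
\[
\widetilde\phi=\vartheta\circ\phi+\phi_0 .
\]
This potential is nonincreasing, vanishes on $[R',\infty)$ for some $R'<R$, and
satisfies $\phi\leq\widetilde\phi+\delta$. The corresponding Hamiltonian
$\widetilde H$ satisfies $\widetilde H(z)\leq H(z)$.

The trajectory of $\widetilde H$ through $z$ exists for all $\sigma\in\R$, and no
two particles coincide on it. It stays in $M$, because
$H\leq\widetilde H+\delta N^2<E$. It solves
\[
\gamma'=X_0(\gamma)+\sum_{i<j}\sum_kc_{ijk}(\sigma)Y_{ijk}(\gamma),\qquad
c_{ijk}=-\frac{\widetilde\phi'(|q_i-q_j-k|)}{|q_i-q_j-k|}\geq0 .
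\]
On a bounded time interval only finitely many terms occur, and
$|q_i-q_j-k|\leq R'$ on the closed support of $c_{ijk}$. Hence all points of the
trajectory are reachable. By Step 1, $n\cdot k=0$ whenever $c_{ijk}\neq0$, and we
obtain the virial identity
\[
\I''=2\sum_i(n\cdot p_i)^2
+2\sum_{i<j}\sum_kc_{ijk}\big(n\cdot(q_i-q_j)\big)^2\geq0 .
\]
The inequality is strict at $\sigma=0$, since $p$ is generic. A nonconstant convex
function on $\R$ is unbounded above. Thus there is a reachable point $z'$ with
$\I>N^3R^2|n|^2$.

\emph{Step 3: return to a connected configuration.} Write $z'=Tz+z_*$, where $T$ is
symplectic and $z_*$ is the transported centre. For $k\in\Z^d\setminus\{0\}$ we have
$(z'-z_*)k=T(zk)\neq0$, again because $p$ is generic. By
Lemma~\ref{lem:centre}(b), there is a reachable point with generic momentum and
$\I>N^3R^2|n|^2$. Lemma~\ref{lem:merge} leads from it to a connected configuration
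without decreasing $\I$. This contradicts \eqref{eq:Ibound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}

Let $g$ be a limit function from Lemma~\ref{lem:limit}, reduced as in
\eqref{eq:reduce}. Let $O=\{z\in M:F(z)=\R^d\}$. This set is open, and $g$ has a
locally constant representative on it.

Every point with connected configuration and generic momentum belongs to $O$. In
case (ii), this is Lemma~\ref{lem:virial}. In case (i), the fields $D^v_{ij}$ along
a spanning tree span all translations in $p$, and their brackets with $X_0$ span all
translations in $q$. By Lemma~\ref{lem:merge}, $O$ therefore contains every point
with generic momentum.

We still have to show that the local constants agree. By Lemma~\ref{lem:merge},
$\Omega$ contains a connected configuration. Take a tree lift $q^0$ of it, perturbed
slightly so that $(k\cdot q^0_i)_i\neq0$ for all $k\in\Z^d\setminus\{0\}$.
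Lemma~\ref{lem:centre}(b), applied with the centre $0$, shows that $O$ contains the
whole ball
\[
\mathcal B=\{(q^0,p):\ \tfrac12|p|^2<E-V(q^0)\}.
\]
We now return to unlifted configurations. For each generic $p$, the set
\[
\{(q,\lambda p):\ q\in\Omega,\ \lambda>0,\ \tfrac12\lambda^2|p|^2<E-V(q)\}
\]
is connected, lies in $O$, and meets $\mathcal B$. The union of these sets with
$\mathcal B$ is a connected subset of $O$ of full measure in $M$. Hence $g$ is almost
everywhere constant.

By weak$^*$ continuity in $t$, the function $g_0$ is constant as well. By invariance
of $\nu$, its value is $\int u\d\nu$. Thus every sequence $t_n\to\infty$ has a
subsequence along which $P_{t_n}u$ converges weakly$^*$ to $\int u\d\nu$, which
proves mixing.\qed

\section{Failure of ergodicity for attractive potentials}\label{sec:Counter}

If neither hypothesis of Theorem~\ref{thm:mix} holds, the particles may form a
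droplet that has too little energy to break up and whose rotation is never damped.
The next result applies, for instance, to smoothly truncated Lennard-Jones
potentials with an attractive tail.

\begin{theorem}\label{thm:counter}
Let the friction be central and let $NR\leq1$. Suppose that $\phi(r)\to\infty$ as
$r\to0$ and that $\phi<0$ on an interval $(R_0,R)$. Then there is an open interval
of energies for which the energy shell is nonempty and $\nu$ is not ergodic on any of
its components.
\end{theorem}

\begin{proof}
Lift a connected set of particles along a spanning tree. Any two of its members are
then at distance less than $(N-1)R$. A contact between them has a label with
$|k|<NR\leq1$, so $k=0$. Thus every cluster has the same energy as its lift to
$\R^d$.

Let $E_m$ be the infimum of the potential energy of $m$ particles in $\R^d$, with
$E_1=0$. It is attained: the clusters of any configuration can be translated into a
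fixed bounded set without interacting, and $\phi$ is singular at zero. Take
minimizers for $m$ and $m'$ particles, and slide them towards each other until just
after their first contact. All distances between the two groups then exceed $R_0$,
and at least one is less than $R$. Hence $E_{m+m'}<E_m+E_{m'}$, and
\[
E_N<E':=\min_{0<m<N}(E_m+E_{N-m}).
\]

Every disconnected configuration has $V\geq E'$. A minimizer for $N$ particles is
therefore connected, and it projects to a configuration on the torus with $V=E_N$.
For $E\in(E_N,E')$, the energy shell is thus nonempty and all its configurations are
connected. Each has a unique lift with $\sum_iq_i=0$ and all labels zero, and this
lift varies continuously along solutions.

In this lift, both $f_{ij}e_{ij}\d t$ and $\d J_{ij}$ are antisymmetric in $i,j$ and
parallel to $q_i-q_j$. Since $q$ has finite variation,
\[
\d\sum_iq_i\wedge p_i
=\sum_{i<j}(q_i-q_j)\wedge\big(f_{ij}e_{ij}\d t+\d J_{ij}\big)=0 .
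\]
For $d\geq2$, this conserved quantity is continuous and nonconstant on every
component $\M$. Hence $\nu$ is not ergodic.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:mix}(i), an arbitrarily weak shear friction makes the same
system mixing on every component, at the same energies.
\end{remark}

\section{Discussion}\label{sec:Disc}

We have shown that DPDE and SDPD sample the microcanonical measure on each
component of the energy shell, whenever the friction has a shear component or the
potential is repulsive. Weak limits of the semigroup inherit a symplectic algebra of
local symmetries at connected configurations. Rigid translations of clusters carry
these symmetries to almost every state at no cost in energy. For central friction,
the remaining obstruction is angular momentum. Repulsion removes it by forcing
contacts with other periodic images, while attraction can preserve it.

Several questions remain. The argument gives no rate of mixing and does not address
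convergence in total variation. It uses heat conduction, without which two DPDE
particles conserve $\eps_1-\eps_2$; larger systems without conduction need a
separate analysis. Finally, for central friction and potentials with an attractive
part, it would be interesting to determine the exact set of energies at which
ergodicity holds.

\begin{thebibliography}{99}

\bibitem{BM} J. Bonet Avalos and A. D. Mackie, Dissipative particle dynamics with
energy conservation, \emph{Europhys. Lett.} 40 (1997), 141--146.

\bibitem{Esp} P. Espa\~nol, Dissipative particle dynamics with energy conservation,
\emph{Europhys. Lett.} 40 (1997), 631--636.

\bibitem{ER} P. Espa\~nol and M. Revenga, Smoothed dissipative particle dynamics,
\emph{Phys. Rev. E} 67 (2003), 026705.

\bibitem{EW} P. Espa\~nol and P. Warren, Statistical mechanics of dissipative
particle dynamics, \emph{Europhys. Lett.} 30 (1995), 191--196.

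\bibitem{FMRS} G. Faure, J.-B. Maillet, J. Roussel and G. Stoltz, Size consistency
in smoothed dissipative particle dynamics, \emph{Phys. Rev. E} 94 (2016), 043305.

\bibitem{Foguel} S. R. Foguel, \emph{The Ergodic Theory of Markov Processes}, Van
Nostrand Reinhold, 1969.

\bibitem{HMRS} A.-A. Homman, J.-B. Maillet, J. Roussel and G. Stoltz, New
parallelizable schemes for integrating the dissipative particle dynamics with energy
conservation, \emph{J. Chem. Phys.} 144 (2016), 024112.

\bibitem{HK} P. J. Hoogerbrugge and J. M. V. A. Koelman, Simulating microscopic
hydrodynamic phenomena with dissipative particle dynamics, \emph{Europhys. Lett.} 19
(1992), 155--160.

\bibitem{LS} B. Leimkuhler and X. Shang, Pairwise adaptive thermostats for improved
accuracy and stability in dissipative particle dynamics, \emph{J. Comput. Phys.} 324
(2016), 174--193.

\bibitem{LO} C. Liverani and S. Olla, Ergodicity in infinite Hamiltonian systems
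with conservative noise, \emph{Probab. Theory Related Fields} 106 (1996), 401--445.

\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau, Hydrodynamical limit for a
Hamiltonian system with weak noise, \emph{Comm. Math. Phys.} 155 (1993), 523--560.

\bibitem{RKT} V. Rom-Kedar and D. Turaev, Stable motions of high energy particles
interacting via a repelling potential, \emph{Comm. Math. Phys.} 405 (2024).

\bibitem{SY} T. Shardlow and Y. Yan, Geometric ergodicity for dissipative particle
dynamics, \emph{Stoch. Dyn.} 6 (2006), 123--154.

\bibitem{Stoltz} G. Stoltz, Stable schemes for dissipative particle dynamics with
conserved energy, \emph{J. Comput. Phys.} 340 (2017), 451--469.

\bibitem{Trev} D. Trevisan, Well-posedness of multidimensional diffusion processes
with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016),
no.~22.

\end{thebibliography}

\end{document}
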